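# Liouville's theorem and the toric conservation law without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zung proved that the torus action near a regular Liouville torus preserves every tensor field preserved by the system, and derived action-angle variables from this. For real-analytic integrable systems we remove the regularity hypothesis. If the flow is complete, every recurrent trajectory is quasi-periodic, however degenerate its fibre. Its closure is an orbit of an analytic system-preserving torus action on a neighbourhood, and this action preserves every invariant geometric structure of algebraic type. We deduce action-angle variables near these tori and a classification of all ergodic measures. We also answer Zung's question on singular Dirac manifolds in the negative.

## 1. Introduction

An *integrable system* on a connected $n$-manifold $M$ is a tuple $\mathcal S=(X_1,\dots,X_p,F_1,\dots,F_q)$ of vector fields and functions, with $p+q=n$, such that

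$$[X_i,X_j]=0,\qquad X_iF_j=0,$$

and such that $X_1\wedge\dots\wedge X_p$ and $dF_1\wedge\dots\wedge dF_q$ are nonzero almost everywhere. This includes Liouville and noncommutative Hamiltonian integrability.

A point is *regular* if both wedge products are nonzero there. A *Liouville torus* is a compact component of a level set of $F=(F_1,\dots,F_q)$ consisting of regular points. Throughout, $X$ is a constant linear combination of the $X_i$, and $\Phi_t$ is its flow.

### Previous results

**Conservation.** Near a Liouville torus there is a system-preserving $\mathbb T^p$-action. The main theorem of [Z18] says that it preserves all tensor fields, and all subbundles of natural vector bundles, that the system preserves. Zung and Thien treated linear differential operators (see [Z18, Theorem 2.8]). Jiang, Ratiu and Zung [JRZ] treated formal rational tensors at an equilibrium.

**Torus actions at singularities.** Analytic equilibria are covered by [Z02, Z05]. Near a compact singular $r$-dimensional orbit of $X_1,\dots,X_p$, a $\mathbb T^r$-action was known under additional hypotheses:

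- nondegeneracy [I, Z96];
- corank one, with a dimension condition [Z00];
- *finite type* [Z03], meaning that the complexified fibre has finitely many orbits and contains a regular point of $F$.

Kudryavtseva [K] surveys further special cases and gives general criteria. These also require a regular point in the real or complex fibre.

**Dynamics on arbitrary singular fibres.** In 2026, Chen and Jiang [CJ] and Liu, Liu and Zhang [LLZ] proved that analytically Liouville-integrable geodesic flows have zero topological entropy. The result of [LLZ] covers Hamiltonian flows on compact regular energy levels.

### New results

A point $x$ is *recurrent* if $\Phi_{t_j}(x)\to x$ for some $t_j\to+\infty$. We use the following completeness condition.

> **(C)** The trajectory of $x$ lies in a closed analytic subset $C\subset M$ whose points have trajectories defined for all time.

It holds if $X$ is complete. It also holds if $x$ lies on a compact component of a level set of one or more analytic first integrals, or on a compact orbit of $X_1,\dots,X_p$.

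**Theorem A.** *Let $\mathcal S$ be real-analytic, and let $x$ be a recurrent point satisfying (C). Let $K$ be the closure of its trajectory.*

1. *$K$ is an embedded analytic torus, of some dimension $r$. It has analytic angle coordinates in which $X|_K$ is constant, with rationally independent frequencies.*
2. *On a neighbourhood of $K$ there is a locally free analytic $\mathbb T^r$-action which preserves $\mathcal S$ and has $K$ as an orbit.*

Every compact orbit of $X_1,\dots,X_p$ is such a $K$ for a generic $X$. So the torus action exists near **every** compact orbit, without the finite type condition of [Z03].

The theorem also covers tori that lie in no orbit. An example is $\{z=0\}$ for $X=X_1=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$, $X_2=z\partial_{\theta_2}$, $F=z$.

Analyticity is necessary, since smooth integrable flows can have positive entropy [BT]. Some completeness is necessary too: delete a point from a torus with an irrational flow.

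Let $G_k$ be the group of $k$-jets of diffeomorphisms of $(\mathbb R^n,0)$. A natural bundle of order $k$ is determined by an action of $G_k$ on its fibre $Q$. Call it *of algebraic type* if $Q$ is a semialgebraic subset of some $\mathbb R^N$ and the action is continuous and semialgebraic. Sections of such bundles include tensors, subbundles of tensor bundles, linear differential operators, connections and projective structures.

**Theorem B.** *Let $\mathcal S$ be a smooth integrable system, and let a torus act smoothly on an open set $U\subset M$, preserving $\mathcal S$. Let $\sigma$ be a section of a natural bundle of algebraic type.*

1. *If the local flows of all the $X_i$ preserve $\sigma$, then the torus preserves $\sigma$ over the regular points of $U$. No regularity of $\sigma$ is needed. If $\sigma$ is continuous, the torus preserves it on all of $U$.*
2. *Suppose that $X$ has dense trajectories on a Liouville torus $N$, and that $\sigma|_N$ is continuous and preserved by $\Phi_t$. Then the torus preserves $\sigma$ over $N\cap U$.*

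Together, Theorems A and B extend Zung's theorem from Liouville tori to arbitrary recurrent motions of analytic systems.

**Corollary C (action-angle variables).** *In Theorem A, suppose that the $X_i$ are the Hamiltonian fields of Poisson-commuting functions $f_i$ for an analytic symplectic form $\omega$. Then $K$ is isotropic and the action is Hamiltonian near $K$. A finite cover of a neighbourhood of $K$ has analytic coordinates $(\theta,I,u,v)$, with $\theta\in\mathbb T^r$, in which*

$$\omega=\sum_{a=1}^r dI_a\wedge d\theta_a+\sum_b du_b\wedge dv_b$$

*and all the $f_i$ and $F_j$ are independent of $\theta$.*

**Corollary D (ergodic measures).** *Let $\mathcal S$ be analytic, and let $C$ be a closed invariant analytic set on which $X$ is complete. Every compact minimal set in $C$ is a torus as in Theorem A, and every ergodic probability measure on $C$ is Haar measure on such a torus. In particular, every compact invariant subset of $C$ has zero topological entropy.*

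This strengthens the zero-entropy theorems of [CJ, LLZ], and it needs no symplectic structure.

Section 8 shows that Theorem B fails for general natural bundles. It also answers the question left open in [Z18, §5.3].

### Borrowed ideas and standard facts

Orbits of jet groups are used as in Gromov's theory of rigid structures [G]. Minimal analytic carriers are used, for measures, in [LLZ]. Lemma 1 is the formal version of a lemma in [Z03]. Pushing an approximate loop into a level set and integrating over it is Zung's idea [Z02, Z05]. Lemma 6 is the mechanism of Furstenberg's proof of the Borel density theorem.

We use the following standard facts.

- **(F1)** Orbits of linear actions of real algebraic groups are embedded analytic submanifolds. Semialgebraic subgroups are closed and have finitely many components. In particular, decreasing sequences of them stabilise.
- **(F2)** The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting properly. Killing fields of an analytic metric are analytic. See [KN, Chapters I and VI].
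- **(F3)** A one-parameter subgroup $\mathbb R\to G$ of a Lie group either is a proper map or has relatively compact image (Weil's lemma).

## 2. Jets of isomorphisms

In §§2–5 the system is analytic. Fix analytic coordinates $\xi$ centred at $x$.

A *symmetry* is a vector field $V$ with $\mathcal L_V\mathcal S=0$, that is, $[V,X_i]=0$ and $VF_j=0$ for all $i,j$. Let $\mathfrak a$ be the space of formal symmetries at $x$. They need not vanish at $x$.

**Lemma 1.** *The Lie algebra $\mathfrak a$ is abelian. Likewise, any two analytic symmetries commute.*

*Proof.* Work over the fraction field of $\mathbb R[[\xi]]$. By analyticity, $dF$ has rank $q$ over this field and the $X_i$ form a basis of its kernel. So each $V\in\mathfrak a$ can be written $V=\sum c_iX_i$. The equations $[V,X_j]=0$ give $X_jc_i=0$, and two fields of this form commute. The same argument applies at every point of $M$. ∎

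Let $g_t$ be a smooth family of local or formal diffeomorphisms from $(M,x)$ into $M$. The target point $g_t(x)$ may move. In the formal case, "smooth" means that every finite jet is smooth in $t$. The *velocity* $V_t=(Dg_t)^{-1}\partial_tg_t$ is a local or formal vector field at $x$. For any function or vector field $\alpha$,

$$\partial_t(g_t^*\alpha)=\mathcal L_{V_t}(g_t^*\alpha).\tag{1}$$

For $k\ge1$, let $P_k(y)$ be the set of $k$-jets of local diffeomorphisms $g:(M,x)\to(M,y)$ with

$$g^*\mathcal S=\mathcal S+O(|\xi|^k).$$

Put $H_k=P_k(x)$, an algebraic subgroup of $G_k$, and $E_k=\{y:P_k(y)\ne\emptyset\}$. Since $\Phi_t\circ P_k(y)=P_k(\Phi_ty)$, the set $E_k$ is invariant and contains the trajectory of $x$.

**Lemma 2.** *Near each of its points, $E_k$ is the zero set of finitely many analytic functions. Over any analytic submanifold contained in $E_k$, the sets $P_k(y)$ form an analytic principal $H_k$-bundle.*

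*Proof.* In a chart near a point of $E_k$, put $\tau_y(\xi)=y+\xi$. The $(k-1)$-jet of $\tau_y^*\mathcal S$ depends analytically on $y$. It lies in the $G_k$-orbit of the $(k-1)$-jet of $\mathcal S$ at $x$ exactly when $y\in E_k$. By (F1), this orbit is an embedded analytic copy of $G_k/H_k$. Both claims follow, because $G_k\to G_k/H_k$ has local analytic sections. ∎

Put $\Delta=\{V(x):V\in\mathfrak a\}\subset T_xM$.

**Lemma 3.** *For some $k$ there is a Euclidean norm on $\Delta$ with the following property. On every analytic submanifold $Y\subset E_k$, the formula*

$$\|w\|=|(Dg)^{-1}w|,\qquad w\in T_yY,\quad g\in P_k(y),\tag{2}$$

*defines an analytic Riemannian metric. Whenever $\Phi_t$ is defined on $Y$, it is an isometry from $Y$ to $\Phi_t(Y)$.*

*Proof.* Let $\mathfrak a_l$ be the space of $l$-jets of vector fields $V$ with $\mathcal L_V\mathcal S=O(|\xi|^l)$. These spaces are finite-dimensional and have inverse limit $\mathfrak a$. Their images in a fixed $\mathfrak a_l$ stabilise. The stable images surject onto one another, so they are the images of $\mathfrak a$. We can therefore choose $k\ge2$ such that every element of $\mathfrak a_{k-1}$ has the same 1-jet as some element of $\mathfrak a$.

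*The vector $(Dg)^{-1}w$ lies in $\Delta$.* By Lemma 2 there is a path $g_t$ in $P_k$ with $g_0=g$, lying over a path in $Y$ with initial velocity $w$. Take polynomial representatives. Then (1) gives $\mathcal L_{V_0}\mathcal S=O(|\xi|^{k-1})$. Hence $(Dg)^{-1}w=V_0(x)\in\Delta$.

*The group $H_k$ acts on $\Delta$ through a finite group.* If $h\in H_k$ and $W\in\mathfrak a$, then the $(k-1)$-jet of $h^*W$ lies in $\mathfrak a_{k-1}$. So $H_k$ preserves $\Delta$. An element of the Lie algebra of $H_k$ has the 1-jet of some $V\in\mathfrak a$ with $V(x)=0$. For every $W\in\mathfrak a$, Lemma 1 gives

$$0=[V,W](x)=-DV(x)\,W(x).$$

So the identity component of $H_k$ fixes $\Delta$ pointwise. By (F1), $H_k$ has finitely many components.

Choose an $H_k$-invariant Euclidean norm on $\Delta$. Then (2) is independent of $g$, and it is analytic by Lemma 2. The last assertion follows from $\Phi_t\circ P_k(y)=P_k(\Phi_ty)$. ∎

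## 3. Proof of Theorem A(1)

**Step 1: the minimal carrier.** Let $\mathcal O$ be the full trajectory of $x$. A germ of analytic submanifold at $y\in\mathcal O$ is a *carrier* if it contains all points of $\mathcal O$ in some neighbourhood of $y$ in $M$. By transport along the flow, the least dimension $r$ of a carrier does not depend on $y$. We claim:

> $(*)$ An analytic function germ on an $r$-dimensional carrier which vanishes on $\mathcal O$ is zero.

Suppose that $f\not\equiv0$ vanishes on $\mathcal O\cap Y$, where $Y$ is a small connected representative of the carrier. Choose $y'\in\mathcal O\cap Y$ at which the vanishing order $\nu\ge1$ of $f$ is least. Some partial derivative of $f$ of order $\nu-1$ has nonzero differential at $y'$, and this derivative vanishes on $\mathcal O\cap Y$. Its zero set is a carrier at $y'$ of dimension $r-1$. This contradiction proves $(*)$.

Applying $(*)$ to the equations of a second carrier shows that the $r$-dimensional carrier $Y_y$ at $y$ is unique. Hence $\Phi_t(Y_y)=Y_{\Phi_ty}$.

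Take $k$ from Lemma 3, and let $Y$ be a small connected representative of $Y_x$. It also represents $Y_y$ for all $y\in\mathcal O\cap Y$. By $(*)$ we may assume that $Y\subset C\cap E_k$ and that $X$ is tangent to $Y$. Indeed, each of these conditions is given near $x$ by analytic equations that hold on $\mathcal O$.

**Step 2: an isometric flow.** Since $Y\subset C$, the submanifold $\Phi_t(Y)$ is defined for every $t$. Let $\mathcal Y$ be the set of germs of all these submanifolds at all their points. Using the $\Phi_t(Y)$ as charts makes $\mathcal Y$ an analytic manifold, with an immersion $\pi:\mathcal Y\to M$.

This manifold is Hausdorff. If two $r$-dimensional analytic submanifolds through $y$ have equal germs at points arbitrarily near $y$, then they have equal germs at $y$, by the identity theorem.

The field $X$ lifts to a complete field on $\mathcal Y$, whose flow we also denote by $\Phi_t$. Every trajectory meets the chart $Y$, so $\mathcal Y$ is connected. By Lemma 3, $\mathcal Y$ has an analytic metric for which the $\Phi_t$ are isometries. The point $\tilde x=Y_x$ is recurrent in $\mathcal Y$, because for large $j$ the germ $\Phi_{t_j}(Y_x)$ is the germ of $Y$ at $\Phi_{t_j}(x)$.

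**Step 3: the torus.** By (F2), a subsequence of $\Phi_{t_j}$ converges in the isometry group of $\mathcal Y$. By (F3), the closure $T$ of $\{\Phi_t\}$ is compact, so it is a torus. The map

$$\psi:T\to M,\qquad \psi(a)=\pi(a\tilde x),$$

is analytic, has constant rank, and has image $K$.

If $\psi(a)=\psi(b)$, then $\psi(\Phi_ta)=\psi(\Phi_tb)$ for all $t$. By density, $\psi(ca)=\psi(cb)$ for all $c\in T$. Thus the fibres of $\psi$ are the cosets of a closed subgroup, and $\psi$ induces an embedding of the quotient torus onto $K$. The flow on this torus is linear and has a dense trajectory. This proves A(1). ∎

The torus $K$ is a carrier, and near $x$ it is contained in $Y$. So its germ at $x$ is $Y_x$, and $\dim K=r$. By $(*)$ and Lemma 2, each $E_l$ contains a neighbourhood of $x$ in $K$. Every trajectory in $K$ meets that neighbourhood. Hence

$$K\subset E_l\quad\text{for all }l.\tag{3}$$

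## 4. Periods of formal loops converge

A *formal isomorphism* is a formal diffeomorphism $g:(M,x)\to(M,y)$ with $g^*\mathcal S=\mathcal S$. By (1), a smooth path of formal isomorphisms has velocity $V_t\in\mathfrak a$. Its *period* is the coefficientwise integral

$$\operatorname{per}(g)=\int_0^1V_t\,dt\in\mathfrak a.$$

Periods are unchanged by reparametrisation, add under concatenation, and change sign under reversal. We always reparametrise concatenations and closed paths to make them smooth.

**Proposition 4.** *The period of a smooth loop $g_t$, $t\in\mathbb R/\mathbb Z$, of formal isomorphisms is a convergent vector field.*

*Proof.* Write $Z=\operatorname{per}(g)$. We prove convergence first on generic complex lines, and then on a neighbourhood of $0$.

**Step 1: coordinates.** A prime denotes the first $p$ components of a vector. Order the coordinates so that $\Psi=(\xi',F)$ has $\det D\Psi\not\equiv0$. Let $A$ be the $p\times p$ matrix with columns $X_i'$. Since $D\Psi\cdot X_i=(X_i',0)$, we also have $\det A\not\equiv0$.

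Put $\delta=\det D\Psi\cdot\det A$. Let $\delta_d$ be its lowest nonzero homogeneous term, of degree $d$. Fix $v\in\mathbb C^n$ with $\delta_d(v)\neq0$.

Choose an analytic Riemannian metric on $M$, with exponential map $\operatorname{Exp}$. Let $\kappa_t$ be $\operatorname{Exp}_{g_t(x)}$ composed with the Taylor polynomial of degree $2d+1$ of $\operatorname{Exp}_{g_t(x)}^{-1}\circ g_t$. These local diffeomorphisms are smooth and periodic in $t$, and holomorphic in $\xi$ on a fixed ball. Each has the same $(2d+1)$-jet as $g_t$.

Define $\Psi_t,A_t,\delta_t$ as above, using $\kappa_t^*\mathcal S$ in place of $\mathcal S$. Then

$$\Psi_t=\Psi+O(|\xi|^{2d+2}),\qquad \delta_t=\delta+O(|\xi|^{2d+1}).$$

Consequently, for power series $\gamma$ in a variable $s$,

$$\gamma\equiv sv \pmod{s^{d+1}}\quad\Longrightarrow\quad\delta_t(\gamma)=\delta_d(v)s^d+O(s^{d+1}).\tag{4}$$

For such $\gamma$, both $D\Psi_t(\gamma)^{-1}$ and $A_t(\gamma)^{-1}$ are Laurent series with poles of order at most $d$.

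**Step 2: a homotopy inside a level set.** Put $\eta(t,s)=\kappa_t^{-1}g_t(sv)$. Then $\eta\equiv sv\pmod{s^{2d+2}}$ and $\Psi_t(\eta)=(\eta',F(sv))$. For $u\in[0,1]$, consider the equation

$$\Psi_t(\gamma)=\big((1-u)\eta'+u\,sv',\ F(sv)\big).\tag{5}$$

Its right side has the form $\Psi_t(sv)+s^{2d+2}e(t,u,s)$, where $e$ is a formal power series in $s$.

Substitute $\gamma=sv+s^{d+1}z$. By Taylor's formula, the left side is

$$\Psi_t(sv)+s^{d+1}D\Psi_t(sv)\,z+s^{2d+2}R(t,s,z),$$

with $R$ smooth in $t$ and holomorphic near $(s,z)=(0,0)$. By (4), the matrix $B(t,s)=s^dD\Psi_t(sv)^{-1}$ is holomorphic near $s=0$. Equation (5) becomes

$$z=s\,B(t,s)\big(e(t,u,s)-R(t,s,z)\big).\tag{6}$$

This determines recursively a unique formal solution $z=O(s)$. Its coefficients are smooth in $(t,u)$ and periodic in $t$.

At $u=0$, uniqueness gives $\gamma=\eta$. At $u=1$, the series $\eta$ does not occur in (5), so $e$ is holomorphic in $s$ and smooth in $t$. Apply the implicit function theorem to (6) and use compactness of the $t$-circle. It follows that $\gamma|_{u=1}$ is smooth in $(t,s)$ and holomorphic in $s$ on a fixed disc.

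**Step 3: homotopy invariance.** Put $\Gamma=\kappa_t(\gamma)$. We compute locally in $t$, in charts of $M$. By (5), $F(\Gamma)=F(sv)$ is independent of $t$ and $u$. Hence there are unique Laurent series $a_i,b_i$ in $s$ with

$$\partial_t\Gamma=\sum a_iX_i(\Gamma),\qquad \partial_u\Gamma=\sum b_iX_i(\Gamma).$$

Explicitly, $a=A_t(\gamma)^{-1}w'$ with $w=D\kappa_t(\gamma)^{-1}\partial_t\Gamma$. Indeed, the invertible matrix $D\Psi_t(\gamma)$ then annihilates $w-\sum a_i(\kappa_t^*X_i)(\gamma)$. The formula for $b$ is analogous. In particular, the coefficients of $a$ and $b$ are smooth in $(t,u)$ and periodic in $t$.

Compare the mixed derivatives of $\Gamma$. Since $[X_i,X_j]=0$, we get $\partial_ua_i=\partial_tb_i$. Therefore

$$c_i(s)=\int_0^1a_i(t,u,s)\,dt$$

is independent of $u$. Evaluating at $u=1$ shows that $c_i$ is a convergent Laurent series.

At $u=0$ we have $\Gamma=g_t(sv)$. Since $g_t^*X_i=X_i$, this gives $V_t(sv)=\sum a_i(t,0,s)X_i(sv)$. Thus

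$$Z(sv)=\sum c_i(s)X_i(sv)$$

converges.

**Step 4: from lines to a neighbourhood.** Write $Z=\sum_k Z^{(k)}$ in homogeneous terms. The closed sets

$$\{v:\ |Z^{(k)}(v)|\le L^k\text{ for all }k\ge1\},\qquad L\in\mathbb N,$$

cover the open set $\{\delta_d\neq0\}\subset\mathbb C^n$. By Baire's theorem, one of them contains a closed ball, with centre $v_0$ and radius $\varepsilon>0$.

For $|w|\le\varepsilon$, the vector $Z^{(k)}(w)$ is the coefficient of $\zeta^k$ in $Z^{(k)}(v_0+\zeta w)$. Cauchy's estimate gives $|Z^{(k)}(w)|\le L^k$. So $Z$ converges for $|\xi|<\varepsilon/L$. ∎

## 5. Proof of Theorem A(2)

The case $r=0$ is trivial. Otherwise identify $K$ with $\mathbb R^r/\mathbb Z^r$ as in A(1), and let $\partial_1,\dots,\partial_r$ be the coordinate fields. Let $\hat P$ be the set of formal isomorphisms with $g(x)\in K$, and let $\hat H$ be the group of those with $g(x)=x$.

**Lemma 5.** *The 1-jets of elements of $\hat P$ form a principal bundle $\bar P\to K$, whose structure group $\bar H$ is a Lie group with finitely many components. Every smooth path in $\bar P$ lifts to a smooth path in $\hat P$, with any prescribed lifts of its endpoints.*

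*Proof.* By (3) and Lemma 2, each $P_k|_K$ is a principal $H_k$-bundle. Fix $l\ge1$. The images of $H_k$ in $H_l$, for $k\ge l$, are decreasing semialgebraic subgroups. By (F1) they stabilise to a group $\bar H_l$. The images of $P_k|_K$ in $P_l|_K$ therefore stabilise to a principal $\bar H_l$-bundle $\bar P_l$. The maps $\bar P_{l+1}\to\bar P_l$ are surjective, and their inverse limit is $\hat P$.

The kernel of $\bar H_{l+1}\to\bar H_l$ is a semialgebraic subgroup of the vector group $\ker(G_{l+1}\to G_l)$, hence a linear subspace. So $\bar P_{l+1}\to\bar P_l$ is an affine bundle. Paths lift through it with prescribed endpoints. Take $\bar P=\bar P_1$ and lift successively. ∎

We introduce three subsets of $\hat P$.

- $\mathcal P$ consists of the elements whose 1-jet lies in the component of $\bar P$ containing the identity.
- $\mathcal H=\mathcal P\cap\hat H$.
- $\mathcal H^0$ consists of the elements of $\hat H$ whose 1-jet lies in the identity component of $\bar H$.

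By Lemma 5, both $\mathcal P$ and $\mathcal H^0$ are connected by smooth paths. The set $\mathcal H$ is a group, and the fibres of $\mathcal P\to K$ are its orbits. The subgroup $\mathcal H^0$ is normal and has finite index $m$. The quotient $\tilde K=\mathcal P/\mathcal H^0$ is a connected $m$-sheeted cover of $K$. The flow acts on $\mathcal P$ by $g\mapsto\Phi_t\circ g$.

Formula (1) and Lemma 1 give the following.

> $(\dagger)$ Let $g_t$ be a smooth path in $\hat P$, and let $W$ be an analytic symmetry near the path $g_t(x)$. Then $g_t^*W$ is independent of $t$. The same holds for $W\in\mathfrak a$ if $g_t(x)\equiv x$.

Indeed, $g_t^*W\in\mathfrak a$, so its derivative $[V_t,g_t^*W]$ vanishes. In particular, $\mathcal H^0$ acts trivially on $\mathfrak a$ and on $\Delta$.

**Step 1: every $g\in\mathcal P$ sends $\partial_a|_x$ to $\partial_a|_{g(x)}$.** The vector $\lambda(g)=(Dg)^{-1}\partial_a$ lies in $\Delta$, by (3) and the proof of Lemma 3. So $\lambda$ descends to a continuous function on $\tilde K$. This function is flow-invariant, because $\Phi_t|_K$ is a translation.

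The lift of an irrational linear flow to a connected finite cover is again an irrational linear flow, and so has dense trajectories. Hence $\lambda$ is constant, equal to $\lambda(\mathrm{id})=\partial_a|_x$.

It follows that, for a loop $g$ in $\mathcal P$, the vector $\operatorname{per}(g)(x)\in T_xK=\mathbb R^r$ is the homology class of the loop $g_t(x)$.

**Step 2: invariant periods.** Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$. A loop of class $me_a$ lifts to a closed loop in $\tilde K$. Lift it to $\mathcal P$ and close it inside $\mathcal H^0$. This gives a loop $g^a$ based at the identity.

For each of $m$ representatives $h$ of $\mathcal H/\mathcal H^0$, follow a path in $\mathcal P$ from the identity to $h$, then the loop $g^a_t\circ h$, then the first path backwards. Concatenate these $m$ loops into a loop $\ell^a$. Its period is

$$\hat Z_a=\sum_h h^*\operatorname{per}(g^a).$$

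This formal field is $\mathcal H$-invariant. It converges by Proposition 4, and $\hat Z_a(x)=m^2\partial_a$ by Step 1.

**Step 3: extension around $K$.** For $y\in K$, put $\hat Z_{a,y}=g_*\hat Z_a$, where $g\in\mathcal P$ and $g(x)=y$. By $\mathcal H$-invariance, this does not depend on $g$. The family $(\hat Z_{a,y})$ is invariant under the flow.

Let $Z_a$ be the analytic symmetry near $x$ with Taylor series $\hat Z_a$. Apply $(\dagger)$ to lifts of short paths in $K$ starting at $x$. This shows that $Z_a$ has Taylor series $\hat Z_{a,y}$ at every $y\in K$ near $x$.

Now transport by the flow. Near every point of $K$ we obtain an analytic symmetry whose Taylor series at the points $y\in K$ are the $\hat Z_{a,y}$. These germs are compatible, so they define an analytic symmetry $Z_a$ on a neighbourhood of $K$.

By Step 1, $Z_a|_K=m^2\partial_a$. By Lemma 1, the $Z_a$ commute.

**Step 4: periodicity.** For $\tau\in\mathbb R^r$, let $\rho_\tau$ be the time-one map of $\sum\tau_bZ_b$. It is defined near $K$ and preserves $\mathcal S$.

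Fix $a$. Let $\tau(t)$ be the smooth path with $\tau(0)=0$ and $\rho_{\tau(t)}(x)=\ell^a_t(x)$. The loop $\ell_t^a(x)$ has class $m^2e_a$, so $\tau(1)=e_a$. Write

$$\ell^a_t=\rho_{\tau(t)}\circ h_t,\qquad h_t\in\hat H,\quad h_0=\mathrm{id}.$$

Let $U_t$ be the velocity of $h_t$. By $(\dagger)$, the velocity of $\ell^a_t$ is $\sum_b\dot\tau_b\hat Z_b+U_t$. Its integral is $\hat Z_a$, so $\int_0^1U_t\,dt=0$.

The $U_t$ vanish at $x$ and commute with one another. In each Lie group $G_k$ we therefore have

$$h_1=\exp\int_0^1U_t\,dt=\mathrm{id}.$$

Since $\ell_1^a=\mathrm{id}$, the map $\rho_{e_a}$ has the Taylor series of the identity at $x$. By analyticity, it is the identity on a connected neighbourhood of $K$.

The commuting fields $Z_a$ thus generate a $\mathbb T^r$-action on $\bigcup_{\tau\in[0,1]^r}\rho_\tau(W)$, where $W$ is a small neighbourhood of $K$. The action preserves $\mathcal S$ and is transitive on $K$. It is locally free on the invariant neighbourhood of $K$ where the $Z_a$ are independent. ∎

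## 6. Proof of Theorem B

**Lemma 6.** *Let $u_s\in G_k$ be the jet of the flow of a vector field that vanishes at $0$ and has nilpotent linear part. Let $Q$ be a fibre of algebraic type, and let $e\in Q$. If $u_{s_j}e\to e$ for some $s_j\to+\infty$, then $u_se=e$ for all $s$.*

*Proof.* The generator acts nilpotently on $k$-jets of functions, so $u_s$ is polynomial in $s$. Each coordinate of $u_se$ is then a semialgebraic function of $s$, and is eventually monotone. Hence $u_se\to e$ as $s\to+\infty$. By continuity, $u_te=\lim_{s\to\infty}u_{t+s}e=e$. ∎

A torus is a product of circles, so it suffices to treat a system-preserving circle action $\rho_s$. Let $Z$ be its generator, normalised to have period $1$.

**Part (1).** Let $y\in U$ be regular. Its circle orbit consists of regular points. On the regular set, $Z=\sum c_iX_i$ with smooth functions $c_i$ satisfying $X_jc_i=0$. In particular, the $c_i$ are constant on the circle orbit of $y$.

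Let $\varphi_s$ be the flow of $\sum c_i(y)X_i$. It preserves $\sigma$, and its trajectory through $y$ is the circle orbit. Let $u_s$ be the flow of

$$W=\sum(c_i-c_i(y))X_i.$$

The two flows commute, so $\rho_s=\varphi_s\circ u_s$ as germs at $y$.

We have $W(y)=0$. The linear part $DW(y)=\sum X_i(y)\otimes dc_i(y)$ has square zero, because $dc_i(X_j)=0$.

For every integer $j$, the identity $\rho_j=\mathrm{id}$ gives $u_j=\varphi_j^{-1}$. So $u_j$ fixes $\sigma(y)$. By Lemma 6, every $u_s$ fixes $\sigma(y)$. Hence

$$(\rho_s)_*\sigma(y)=(\varphi_s)_*\sigma(y)=\sigma(\rho_sy).$$

Regular points are dense, so for continuous $\sigma$ this identity holds throughout $U$.

**Part (2).** Take Liouville coordinates $(\theta,z)$, in which $N=\{z=0\}$ and $X=\sum a_j(z)\partial_{\theta_j}$. Trivialise the bundle by coordinate translations. Invariance of $\sigma|_N$ then reads

$$\sigma(\theta+ta(0))=u_t\,\sigma(\theta),$$

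where $u_t$ is the jet of $(\theta,z)\mapsto(\theta+t(a(z)-a(0)),z)$.

Choose $t_j\to\infty$ with $t_ja(0)\to0$ in $\mathbb T^p$. By continuity and Lemma 6, $u_t\sigma(\theta)=\sigma(\theta)$. So $\sigma$ is constant along dense trajectories, and hence constant on $N$.

Near the circle orbit of a point of $N\cap U$, write $Z=\sum b_j\partial_{\theta_j}$. The $b_j$ are constant on trajectories of $Z$. Since $\rho_1=\mathrm{id}$, they take integer values, so they are locally constant. Thus $\rho_s$ is a coordinate translation there, and it preserves $\sigma$ over $N\cap U$. ∎

## 7. Proofs of the corollaries

**Corollary C.** By Theorem B, the forms $\iota_{Z_a}\omega$ are closed. At regular points the $Z_a$ lie in the isotropic span of the $X_i$. By continuity, $\omega(Z_a,Z_b)=0$ and $Z_af_i=0$ everywhere.

Thus $K$ is isotropic, and $\iota_{Z_a}\omega$ pulls back to zero on $K$. On an invariant tubular neighbourhood we therefore have $\iota_{Z_a}\omega=-dI_a$. The $I_a$ are analytic, independent and in involution.

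The Carathéodory–Jacobi–Lie theorem completes them to analytic Darboux coordinates $(\theta,I,u,v)$ near $x$, with $\theta(x)=0$ and $Z_a=\partial_{\theta_a}$. Let $\Sigma$ be a small disc around $x$ in $\{\theta=0\}$. The map

$$\mathbb T^r\times\Sigma\to M,\qquad(\theta,y)\mapsto\rho_\theta(y),$$

is an equivariant local diffeomorphism. It pulls $\omega$ back to the stated form near $\theta=0$, and hence everywhere.

Its restriction to $\mathbb T^r\times\{x\}$ is a finite covering of $K$. Lift the map to the corresponding cover of a tubular neighbourhood of $K$. The lift is injective on $\mathbb T^r\times\{x\}$, so it is an embedding when $\Sigma$ is small. The functions $f_i$ and $F_j$ are invariant, hence independent of $\theta$. ∎

**Corollary D.** Every point of a compact minimal set is recurrent, so Theorem A applies. For an ergodic measure, almost every point is recurrent and has a trajectory dense in the support. The support is therefore a torus with an irrational linear flow. The only invariant probability measure of such a flow is Haar measure, which has zero entropy. The variational principle gives the last assertion. ∎

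## 8. Two counterexamples

### 8.1. Conservation fails for general natural bundles

The principle stated in [Z18] is that *everything* preserved by the system is preserved by its torus action. A restriction such as algebraic type is needed.

On $\mathbb R/\mathbb Z\times(0,\infty)$, take $X_1=z^{-1}\partial_\theta$ and $F_1=z$. Consider the lattice field

$$\Lambda=\mathbb Z\,dz+\mathbb Z\,d(z\theta)\subset T^*M.$$

It is well defined, because replacing $\theta$ by $\theta+1$ adds $dz$ to $d(z\theta)$. It is an analytic section of the natural bundle with fibre $GL_2(\mathbb R)/GL_2(\mathbb Z)$.

The flow sends $z\theta$ to $z\theta+t$, so it preserves $\Lambda$. The Liouville rotation by $s$ adds $s\,dz$ to $d(z\theta)$, so it preserves $\Lambda$ only when $s\in\mathbb Z$.

### 8.2. The Liouville action on a Dirac manifold need not be Hamiltonian

A vector field $V$ is Hamiltonian for a Dirac structure $\mathcal D$ if $(V,df)$ is a section of $\mathcal D$ for some function $f$. In [Z18, §5.3], Zung proves that the Liouville action of an integrable Hamiltonian system is Hamiltonian under either of two constant-rank conditions. He leaves the general case open. The general statement is false, even for analytic data.

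Let $M=\{(\theta,x,y,w)\in\mathbb R/\mathbb Z\times\mathbb R^3:|x|<1\}$, and let $R=x\partial_y-y\partial_x$. Let $\mathcal D_0$ be the product of the Dirac structure $T(\mathbb R/\mathbb Z)$ with the graph of the Poisson bivector $R\wedge\partial_w$. Put

$$\alpha=(1+x)\,dy,\qquad \beta=d\theta\wedge\alpha,\qquad \mathcal D=\{(V,\zeta+\iota_V\beta):(V,\zeta)\in\mathcal D_0\}.$$

Such a gauge transform is Dirac exactly when $d\beta$ vanishes on the characteristic distribution of $\mathcal D_0$. That distribution lies in the span of $\partial_\theta,R,\partial_w$, and $\iota_{\partial_w}d\beta=0$. So $\mathcal D$ is Dirac.

Since $(\partial_\theta,\alpha)$ is a section of $\mathcal D$, the field $X_1=(1+x)^{-1}\partial_\theta$ has Hamiltonian $y$. Thus $(X_1,x,y,w)$ is an integrable Hamiltonian system. The circle $N=\{x=y=w=0\}$ is a Liouville torus, and $\partial_\theta$ generates its Liouville action.

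Suppose that $(\partial_\theta,d\mu)$ were a section of $\mathcal D$ near $N$. Then $(0,d\mu-\alpha)$ would be a section too. By isotropy, $d\mu-\alpha$ would annihilate the characteristic distribution, which contains $R$. Hence

$$R\mu=x+x^2.$$

Integrating over a closed trajectory of $R$ of small radius $\varepsilon>0$ gives $0=\pi\varepsilon^2$, a contradiction. So the Liouville action is not Hamiltonian on any neighbourhood of $N$.
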